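\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FIN}{\mathrm{Fin}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
\newcommand{\re}{\upharpoonright}
\newcommand{\lw}{\leq_{\mathrm{W}}}

\begin{document}

\title{Distinguishing ultrafilters up to homeomorphism in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
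Regard non-principal ultrafilters on $\omega$ as subspaces of $2^\omega$. Medini and Milovich told such spaces apart by natural topological properties, assuming Martin's Axiom for countable posets. Later work weakened the assumption to the existence of a $\mathrm{P}$-point. Using a different property, we remove it: in ZFC, some ultrafilters map continuously onto their $\omega$-power and others do not. We also prove that two ultrafilters are homeomorphic exactly when they are Wadge equivalent, and that no ultrafilter is homeomorphic to its $\omega$-power or to its Fubini square. Finally, still in ZFC, we show that homeomorphic ultrafilters need not be isomorphic. In fact, one homeomorphism class can contain $\cccc$ isomorphism classes, which is the largest possible number.
\end{abstract}

\maketitle

Characteristic functions turn an ultrafilter on $\omega$ into a subspace of $2^\omega$. All ultrafilters in this paper are non-principal. Each homeomorphism class of ultrafilters on $\omega$ has size $\cccc$ (see Proposition 1 in \cite{mm}), so there are $2^\cccc$ classes. This count does not name any topological property on which two ultrafilters differ. Under $\mathrm{MA(countable)}$, Medini and Milovich \cite{mm} found three such properties: being completely Baire, being countable dense homogeneous, and the perfect set property for closed subsets. (They also gave a consistent answer to a question of Hru\v{s}\'ak and Zamora Avil\'es, which Medini \cite{medini} has since answered in ZFC.)

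The first two properties are now known to characterize $\mathrm{P}$-points. For the first this is due to Marciszewski \cite{marciszewski}, and for the second to Hern\'andez-Guti\'errez and Hru\v{s}\'ak \cite{hh} and Kunen, Medini and Zdomskyy \cite{kmz}. So they distinguish nothing in Shelah's model without $\mathrm{P}$-points \cite{wimmers}. The third property holds for $\mathrm{P}$-points (see Theorem 10 in \cite{kmz}). It implies Marczewski's property $(s)$, and to our knowledge no ultrafilter with property $(s)$ has been constructed in ZFC (see \cite{miller}).

In Section 3 we give a property that distinguishes ultrafilters with no extra hypothesis: \emph{$X^\omega$ is a continuous image of $X$} (see Theorem \ref{onto} and Theorem \ref{notonto}).

The rest of the paper asks when two ultrafilters are homeomorphic. In Section 4 we show that this happens precisely when each is a continuous preimage of the other (see Theorem \ref{wadge}), and that the Fubini powers of any ultrafilter are pairwise non-homeomorphic (see Corollary \ref{fubini}).

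The strongest conceivable form of the results of \cite{mm} would say that the topology of an ultrafilter determines it up to isomorphism. In Section 5 we refute this in ZFC (see Theorem \ref{notiso}), by means of a finite guessing game. In Section 6 we show that it is true for selective ultrafilters, and consistently false for $\mathrm{P}$-points.

\section{Notation and Terminology}

Spaces are separable and metrizable. Filters live on countably infinite sets, are proper, and contain the cofinite sets. The underlying set is $\omega$ unless another one is indicated. We write $x+y$ for symmetric difference, and $x\subseteq^\ast y$ when $x\setminus y$ is finite. For $x\subseteq\omega$, let $x^1=x$ and $x^0=\omega\setminus x$.

As in \cite{mm}, a pair $(\FF,\Aa)$ of subsets of $\PP(\omega)$ is a \emph{mixed independent family} if $\bigcap\sigma\cap\bigcap_{y\in\tau}y^{w(y)}$ is infinite for all finite $\sigma\subseteq\FF$, finite $\tau\subseteq\Aa$ and $w:\tau\longrightarrow 2$.

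The image of an ultrafilter $\UU$ under a function $h$ is $h(\UU)=\{y:h^{-1}[y]\in\UU\}$. Ultrafilters $\UU$ and $\VV$ are \emph{isomorphic} if $\VV=h(\UU)$ for a bijection $h$. We use two standard facts (see Chapter 9 in \cite{cn}). First, $h(\UU)$ is isomorphic to $\UU$ if and only if $h$ is injective on a member of $\UU$. Second, two ultrafilters that are images of each other are isomorphic.

We identify $x\subseteq\omega\times\omega$ with the sequence of its sections $x_n=\{m:(n,m)\in x\}$. In this way the product space $\UU^\omega$ is a filter on $\omega\times\omega$. The \emph{Fubini product} of $\VV$ and $\UU$ is the ultrafilter
$$
\VV\otimes\UU=\{x\subseteq\omega\times\omega:\{n:x_n\in\UU\}\in\VV\}.
$$

Let $I$ and $J$ be countably infinite, $A\subseteq 2^I$ and $B\subseteq 2^J$. We write $A\lw B$ if $A=f^{-1}[B]$ for some continuous $f:2^I\longrightarrow 2^J$. The two sets are \emph{Wadge equivalent} if $A\lw B\lw A$. The map $y\mapsto h^{-1}[y]$ shows that $h(\UU)\lw\UU$.

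\section{Basic properties}

We will use the following classical results.
\begin{itemize}
\item A Borel function from a subspace of $2^\omega$ to a Polish space extends to a Borel function on $2^\omega$ (see Theorem 12.2 in \cite{kechris}).
\item A Borel function from $2^\omega$ to $2^\omega$ has a continuous restriction to some comeager set (see Theorem 8.38 in \cite{kechris}).
\item If $G\subseteq 2^\omega$ is comeager, there are $z\in 2^\omega$ and a partition of $\omega$ into finite intervals such that $G$ contains every $x$ that agrees with $z$ on infinitely many of them (see Theorem 5.2 in \cite{blass}).
\item A filter is non-meager if and only if, for every partition of its underlying set into finite sets, one of its members misses infinitely many pieces (Talagrand \cite{talagrand}). In particular, ultrafilters are non-meager.
\end{itemize}

The first lemma is essentially contained in \cite{mz}.

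\begin{lemma}\label{stable}
For every ultrafilter $\UU$, some homeomorphism $2^\omega\longrightarrow 2^\omega\times 2^\omega$ maps $\UU$ onto $\UU\times 2^\omega$.
\end{lemma}
\begin{proof}
Take a coinfinite $a\in\UU$ and a bijection $\beta:\omega\times 2\longrightarrow\omega$ with $\beta(n,0)=n$ for all $n\in a$. Send $x$ to $(x\circ\beta(\cdot,0),x\circ\beta(\cdot,1))$. The first component agrees with $x$ on $a$, so it is in $\UU$ exactly when $x$ is.
\end{proof}

The passage from Borel to continuous functions in the next proof is a standard device from the theory of liftings (see Chapter 1 in \cite{farah}).

\begin{lemma}\label{reduction}
Let $\FF$ be a non-meager filter and let $\VV$ be an ultrafilter. The following conditions are equivalent.
\begin{enumerate}
\item $\FF\lw\VV$.
\item $\FF$ is homeomorphic to a closed subset of $\VV$.
\item $\FF$ is Borel isomorphic to a relatively Borel subset of $\VV$.
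\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ witnesses (1), then $\{(f(x),x):x\in\FF\}$ is a closed copy of $\FF$ in $\VV\times 2^\omega$. So (2) follows by Lemma \ref{stable}. Clearly (2) implies (3).

Assume that $e:\FF\longrightarrow B\cap\VV$ is a Borel isomorphism, where $B\subseteq 2^\omega$ is Borel. Extend $e$ and $e^{-1}$ to Borel functions $f,g:2^\omega\longrightarrow 2^\omega$. The Borel set
$$
E=\{x:f(x)\in B\textrm{ and }g(f(x))=x\}
$$
contains $\FF$. If $x\in E$ and $f(x)\in\VV$, then $x=e^{-1}(f(x))\in\FF$. So, after redefining $f$ to be $\varnothing$ outside $E$, we have $f^{-1}[\VV]=\FF$.

Let $G$ be a comeager set such that $f\re G$ is continuous, and take $z$ and a partition for $G$ as above. Choose $a\in\FF$ that misses infinitely many pieces, and set $r(x)=(x\cap a)\cup(z\setminus a)$. Then $r:2^\omega\longrightarrow G$ is continuous and $r^{-1}[\FF]=\FF$. Hence $f\circ r$ witnesses (1).
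\end{proof}

\begin{lemma}\label{power}
Let $\UU$ and $\VV$ be ultrafilters. Then the filter $\UU^\omega$ is non-meager, and $\UU\lw\UU^\omega\lw\VV\otimes\UU$.
\end{lemma}
\begin{proof}
Partition $\omega\times\omega$ into finite sets. Since $\mu(n,m)=\max\{n,m\}$ is finite-to-one, infinitely many pieces have pairwise disjoint images under $\mu$. Some $a\in\UU$ misses infinitely many of these images. Then $\mu^{-1}[a]$ misses infinitely many pieces. It belongs to $\UU^\omega$ because its $n$-th section contains $a\setminus n$.

The first reduction is $x\mapsto(x,x,\ldots)$. The second is $(x_n)_{n\in\omega}\mapsto(x_0\cap\cdots\cap x_n)_{n\in\omega}$. Indeed, if every $x_n$ is in $\UU$ then so are all these intersections, and otherwise only finitely many of them are.
\end{proof}

\section{Mapping onto the $\omega$-power}

\begin{definition}
A space $X$ \emph{maps onto its $\omega$-power} if there is a continuous surjection $X\longrightarrow X^\omega$.
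\end{definition}

This is a topological relative of Tukey-idempotency (see \cite{bdo}), and Theorem \ref{onto} parallels Milovich's computation of the Tukey type of a Fubini product \cite{milovich}. Tukey types themselves cannot distinguish ultrafilters in ZFC, because it is consistent that all ultrafilters are Tukey equivalent \cite{cz}.

\begin{theorem}\label{onto}
For every ultrafilter $\UU$, the ultrafilter $\WW=\UU\otimes\UU$ maps onto its $\omega$-power.
\end{theorem}
\begin{proof}
By Lemmas \ref{reduction} and \ref{power}, $\WW$ contains a closed copy of $\UU^\omega$. A non-empty closed subset of a zero-dimensional space is a retract of it (see Theorem 7.3 in \cite{kechris}). So $\UU^\omega$ is a continuous image of $\WW$.

Next, define a continuous function $g$ on $\UU\times\UU^\omega\times(2^\omega)^\omega$ by
$$
g(a,x,y)_n=\begin{cases}x_n&\textrm{if }n\in a,\\ y_n&\textrm{if }n\notin a.\end{cases}
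$$
Its range is exactly $\WW$, and its domain is homeomorphic to $\UU^\omega$ by Lemma \ref{stable}. Therefore $\WW^\omega$ is a continuous image of $(\UU^\omega)^\omega$, hence of $\UU^\omega$, hence of $\WW$.
\end{proof}

The opposite example uses Kunen's method of independent families \cite{kunen}. Its first step is his closed embedding trick (see Theorem 8 in \cite{mm}).

\begin{theorem}\label{notonto}
There exists an ultrafilter $\UU$ that does not map onto its $\omega$-power. Moreover, $\UU$ can be chosen to contain a closed copy of any given zero-dimensional space $C$.
\end{theorem}
\begin{proof}
By Lemma 7 in \cite{mm}, some independent family is homeomorphic to $2^\omega$. Split it into two non-empty relatively clopen sets $P_0$ and $P_1$, and assume that $C\subseteq P_0$. Set
$$
\FF_0=C\cup\{\omega\setminus x:x\in P_0\setminus C\}\quad\textrm{and}\quad\Aa_0=P_1.
$$
List the Borel functions $2^\omega\longrightarrow(2^\omega)^\omega$ as $\{f_\eta:\eta\in\cccc\}$. We define mixed independent families $(\FF_\xi,\Aa_\xi)$ for $\xi\in\cccc$ with the following properties.
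\begin{enumerate}
\item $\FF_\eta\subseteq\FF_\xi$ and $\Aa_\eta\supseteq\Aa_\xi$ for $\eta\leq\xi$.
\item $|\Aa_0\setminus\Aa_\xi|\leq|\xi|+\omega$.
\item $f_\eta[\UU]\neq\UU^\omega$ for every ultrafilter $\UU\supseteq\FF_{\eta+1}$.
\end{enumerate}
At a limit stage, take the union of the first coordinates and the intersection of the second ones. At stage $\eta+1$, the family $\Aa_\eta$ is infinite by (2), so Lemma \ref{keyonto} applies to $(\FF_\eta,\Aa_\eta)$ and $f_\eta$.

Let $\UU$ be an ultrafilter that contains every $\FF_\xi$. Then $C=\UU\cap P_0$ is closed in $\UU$. A continuous surjection $\UU\longrightarrow\UU^\omega$ would extend to some $f_\eta$, contradicting (3).
\end{proof}

\begin{lemma}\label{keyonto}
Let $(\FF,\Aa)$ be a mixed independent family with $\Aa$ infinite, and let $f:2^\omega\longrightarrow(2^\omega)^\omega$ be any function. There is a mixed independent family $(\FF',\Aa')$ such that $\FF\subseteq\FF'$, $\Aa'$ is a co-countable subset of $\Aa$, and $f[\UU]\neq\UU^\omega$ for every ultrafilter $\UU\supseteq\FF'$.
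\end{lemma}
\begin{proof}
By Zorn's lemma, we may assume that $\FF$ is maximal such that $(\FF,\Aa)$ is a mixed independent family. Fix a sequence $a=(a_n)_{n\in\omega}$ of distinct elements of $\Aa$.

First suppose that $\omega\setminus x\in\FF$ whenever $f(x)=a$. Set $\FF'=\FF\cup\{a_n:n\in\omega\}$ and $\Aa'=\Aa\setminus\{a_n:n\in\omega\}$. Then $a\in\UU^\omega\setminus f[\UU]$ for every ultrafilter $\UU\supseteq\FF'$.

Now suppose that $f(x)=a$ and $\omega\setminus x\notin\FF$ for some $x$. By maximality, there are finite sets $\sigma\subseteq\FF$ and $\tau\subseteq\Aa$, and $w:\tau\longrightarrow 2$, such that
$$
\bigcap\sigma\cap\bigcap_{y\in\tau}y^{w(y)}\subseteq^\ast x.
$$
Choose $n$ with $a_n\notin\tau$. Set $\FF'=\FF\cup\{y^{w(y)}:y\in\tau\}\cup\{\omega\setminus a_n\}$ and $\Aa'=\Aa\setminus(\tau\cup\{a_n\})$. Every ultrafilter $\UU\supseteq\FF'$ contains $x$ and omits $a_n$, so $a\in f[\UU]\setminus\UU^\omega$.

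In both cases we removed some sets from $\Aa$, and added to $\FF$ either each such set or its complement. So $(\FF',\Aa')$ is a mixed independent family.
\end{proof}

\begin{corollary}
There are $2^\cccc$ pairwise non-homeomorphic ultrafilters that map onto their $\omega$-power, and $2^\cccc$ that do not.
\end{corollary}
\begin{proof}
The map $\UU\mapsto\UU\otimes\UU$ is injective, and different sets $C\subseteq P_0$ give different ultrafilters in Theorem \ref{notonto}. Now use that homeomorphism classes have size $\cccc$.
\end{proof}

Take $C$ to be the topological sum of $\mathbb{Q}$ and a Bernstein set, and let $\UU$ be given by Theorem \ref{notonto}. By Lemmas \ref{reduction} and \ref{power}, both $\UU$ and $\UU\otimes\UU$ contain a closed copy of $C$. So both fail all three properties considered in \cite{mm}, while the new property separates them.

We have not been able to decide whether the perfect set property also works in ZFC (compare Question 7 in \cite{mm}).

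\begin{question}
Is there in ZFC an ultrafilter all of whose uncountable closed subsets contain a copy of $2^\omega$?
\end{question}

\section{Wadge equivalence}

For Borel filters, Wadge equivalence can be turned into a homeomorphism with the help of a theorem of Steel (see \cite{steel} and \cite{vanengelen}). That method relies on determinacy, so it does not apply to ultrafilters. We use instead that a maximal ideal is a subgroup of $2^\omega$ of index two.

\begin{theorem}\label{wadge}
For ultrafilters $\UU$ and $\VV$, the following conditions are equivalent.
\begin{enumerate}
\item Some homeomorphism of $2^\omega$ maps $\UU$ onto $\VV$.
\item $\UU$ and $\VV$ are homeomorphic.
\item $\UU$ and $\VV$ are Borel isomorphic.
\item Each of $\UU$ and $\VV$ contains a closed copy of the other.
\item $\UU$ and $\VV$ are Wadge equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies (2), which implies (3) and (4). Each of these implies (5) by Lemma \ref{reduction}.

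Assume (5). Let $u,v:2^\omega\longrightarrow 2$ be the characteristic functions of $\UU$ and $\VV$. Both preserve addition modulo $2$. Fix continuous functions $f$ and $g$ such that $v\circ f=u$ and $u\circ g=v$. Define
$$
h(x,y)=\bigl(x+g(y),\ y+f(x+g(y))\bigr).
$$
This is a homeomorphism of $2^\omega\times 2^\omega$, because it is the composition of the continuous involutions $(x,y)\mapsto(x+g(y),y)$ and $(x,y)\mapsto(x,y+f(x))$. Furthermore
$$
v\bigl(y+f(x+g(y))\bigr)=v(y)+u(x)+v(y)=u(x).
$$
So $h[\UU\times 2^\omega]=2^\omega\times\VV$, and (1) follows from Lemma \ref{stable}.
\end{proof}

Medini and Zdomskyy \cite{mz} proved that every filter is homeomorphic to each of its finite powers. For ultrafilters, this never extends to the $\omega$-power. In particular, the surjection in Theorem \ref{onto} is never a homeomorphism. The proof imitates Yablo's paradox \cite{yablo}.

\begin{theorem}\label{notpower}
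For every ultrafilter $\UU$ we have $\UU^\omega\not\lw\UU$. Hence $\UU^\omega$ is not Borel isomorphic to any relatively Borel subset of $\UU$.
\end{theorem}
\begin{proof}
Suppose that $f:(2^\omega)^\omega\longrightarrow 2^\omega$ is continuous and $f^{-1}[\UU]=\UU^\omega$. Consider the equations
$$
x_n=\omega\setminus f(x_{n+1},x_{n+2},\ldots)\qquad(n\in\omega).
$$
Each of them defines a closed subset of $(2^\omega)^\omega$. The first $N$ have a common solution: choose $x_n$ arbitrarily for $n\geq N$ and work backwards. By compactness, some $x$ solves them all. Then $x_n\in\UU$ if and only if $x_m\notin\UU$ for some $m>n$.

If $x_n\notin\UU$, then all later terms are in $\UU$, which violates this equivalence at $n+1$. So all terms are in $\UU$, which violates it at $0$. The second statement follows from Lemmas \ref{reduction} and \ref{power}.
\end{proof}

\begin{corollary}\label{fubini}
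For all ultrafilters $\UU$ and $\VV$, the spaces $\VV\otimes\UU$ and $\UU$ are not homeomorphic. The Fubini powers $\UU_1=\UU$, $\UU_{n+1}=\UU\otimes\UU_n$ are pairwise non-homeomorphic.
\end{corollary}
\begin{proof}
By Lemmas \ref{reduction} and \ref{power}, $\VV\otimes\UU$ contains a closed copy of $\UU^\omega$. By Theorem \ref{notpower}, $\UU$ does not. In the same way, if $n<m$ then $\UU_m$ contains a closed copy of $(\UU_n)^\omega$ and $\UU_n$ does not.
\end{proof}

\section{Homeomorphic ultrafilters that are not isomorphic}

By Theorem \ref{wadge}, an ultrafilter $\UU$ is homeomorphic to an image $\pi(\UU)$ as soon as $\UU\lw\pi(\UU)$. We will arrange this for a function $\pi$ that is not injective on any member of $\UU$.

\begin{theorem}\label{notiso}
There exist an $F_\sigma$ filter $\FF$ on a countable set $I$, and finite-to-one functions $\pi_r$ on $I$ for $r\in[0,1]$, with the following property. For every ultrafilter $\UU\supseteq\FF$, the ultrafilters $\pi_r(\UU)$ are pairwise homeomorphic and pairwise non-isomorphic.
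\end{theorem}
\begin{proof}
For $k\geq 1$, let $S_k$ be the set of binary sequences of length $k^2$. Apply Lemma \ref{keyiso} to $k$ and $S_k$ to get a finite set $J_k$ and a function $f_k:2^{J_k\times S_k}\longrightarrow 2^{J_k}$. We may take the $J_k$ pairwise disjoint. Set
$$
J=\bigcup_{k\geq 1}J_k\quad\textrm{and}\quad I=\bigcup_{k\geq 1}(J_k\times S_k),
$$
and let $\pi:I\longrightarrow J$ be the projection. Define a continuous $f:2^I\longrightarrow 2^J$ by $f(x)\re J_k=f_k(x\re(J_k\times S_k))$. For $x\in 2^I$, let
$$
e(x)=\{(j,s)\in I:x(j,s)=f(x)(j)\}.
$$
Call $z\subseteq I$ \emph{thin} if $|\{s:(j,s)\in z\}|\leq 4^{-k}|S_k|$ for all $k$ and all $j\in J_k$. Let $\FF$ be generated by the cofinite sets, the sets $e(x)$, and the complements of thin sets. The last two families are compact, so $\FF$ is $F_\sigma$.

We check that $\FF$ is proper. Take $n\geq 1$ sets of the form $e(x)$ and $n$ thin sets, and let $k\geq n$. By the choice of $f_k$, there is $j\in J_k$ such that the $n$ sets $e(x)$ have at least $2^{-k}|S_k|$ common points in $\{j\}\times S_k$. The thin sets cover at most $n4^{-k}|S_k|<2^{-k}|S_k|$ of these points. Hence every member of $\FF$ meets $J_k\times S_k$ for all but finitely many $k$.

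For $r\in[0,1]$ and $(j,s)\in J_k\times S_k$, define
$$
\pi_r(j,s)=(j,s\re\lfloor rk^2\rfloor).
$$
Thus $\pi_1$ is the identity, and we identify $\pi_0$ with $\pi$. Fix an ultrafilter $\UU\supseteq\FF$, and let $\UU_r=\pi_r(\UU)$, viewed as an ultrafilter on the range of $\pi_r$. For $r<t$ we have $\UU_r=p_{r,t}(\UU_t)$, where $p_{r,t}$ is the truncation map satisfying $p_{r,t}\circ\pi_t=\pi_r$. Hence $\UU_0\lw\UU_r\lw\UU$ for every $r$.

On the other hand, every $x\subseteq I$ agrees with $\pi^{-1}[f(x)]$ on the set $e(x)\in\UU$. So $x\in\UU$ if and only if $f(x)\in\UU_0$, which gives $\UU\lw\UU_0$. By Theorem \ref{wadge}, all the $\UU_r$ are homeomorphic.

Finally, suppose that $\UU_r$ and $\UU_t$ are isomorphic, where $r<t$. Then $p_{r,t}$ is injective on some $a\in\UU_t$. Let $z=\pi_t^{-1}[a]\in\UU$. For $j\in J_k$, at most $2^{\lfloor rk^2\rfloor}$ elements of $a$ have first coordinate $j$. Therefore
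$$
|\{s:(j,s)\in z\}|\leq 2^{\lfloor rk^2\rfloor-\lfloor tk^2\rfloor}|S_k|,
$$
and this is at most $4^{-k}|S_k|$ for all large $k$. So $z$ is the union of a thin set and a finite set. Then $I\setminus z\in\FF\subseteq\UU$, a contradiction.
\end{proof}

In the next two lemmas, given $x\in 2^{J\times S}$ and $J'\subseteq J$, we abbreviate $x\re(J'\times S)$ as $x\re J'$. We also identify a set of the form $\{p\}\times K$ with $K$ when applying a function defined on $2^{K\times S}$.

\begin{lemma}\label{keyiso}
Let $k\geq 1$ and let $S$ be a non-empty finite set. There exist a finite set $J$ and a function $f:2^{J\times S}\longrightarrow 2^J$ such that, for every $X\subseteq 2^{J\times S}$ with $1\leq|X|\leq k$, some $j\in J$ satisfies
$$
|\{s\in S:x(j,s)=f(x)(j)\textrm{ for all }x\in X\}|\geq 2^{-k}|S|.
$$
\end{lemma}

We deduce this from Lemma \ref{game}, in which the $k$ inputs may be handled by $k$ different functions. The level-by-level construction that does so is inspired by the constructions of Haight \cite{haight} and Ruzsa \cite{ruzsa} of sets with many differences and few sums.

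\begin{proof}
Let $K$ and $g_i:2^{K\times S}\longrightarrow 2^K$, for $i\in k$, be given by Lemma \ref{game}. Define finite sets $T_0\subseteq\cdots\subseteq T_k$ as follows. Let $T_0=\varnothing$. Given $T_r$, let $R_r$ be the set of all functions $\rho:2^{T_r\times S}\longrightarrow k$, and let $T_{r+1}$ be the disjoint union of $T_r$ and $R_r\times K$. Set $J=T_k$. For $x\in 2^{J\times S}$, $r<k$ and $\rho\in R_r$, define
$$
f(x)\re(\{\rho\}\times K)=g_i\bigl(x\re(\{\rho\}\times K)\bigr),\quad\textrm{where }i=\rho(x\re T_r).
$$

Given $X$, let $n_r=|\{x\re T_r:x\in X\}|$. Since $1=n_0\leq n_1\leq\cdots\leq n_k\leq k$, there is $r<k$ with $n_r=n_{r+1}$. This means that elements of $X$ that agree on $T_r$ also agree on $T_{r+1}$. Choose $\rho\in R_r$ that is injective on $\{x\re T_r:x\in X\}$.

For each $i\in k$, all $x\in X$ with $\rho(x\re T_r)=i$ now have the same restriction to $\{\rho\}\times K$. Call it $x_i$, and choose $x_i$ arbitrarily if there is no such $x$. If $j\in K$ is given by Lemma \ref{game} for $x_0,\ldots,x_{k-1}$, then $(\rho,j)\in J$ is as required.
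\end{proof}

\begin{lemma}\label{game}
Let $k\geq 1$ and let $S$ be a non-empty finite set. There exist a finite set $K$ and functions $g_i:2^{K\times S}\longrightarrow 2^K$, for $i\in k$, such that for all $x_0,\ldots,x_{k-1}\in 2^{K\times S}$ some $j\in K$ satisfies
$$
|\{s\in S:x_i(j,s)=g_i(x_i)(j)\textrm{ for all }i\in k\}|\geq 2^{-k}|S|.
$$
\end{lemma}

The bound on the list $L$ in the following proof is the argument that Butler, Hajiaghayi, Kleinberg and Leighton \cite{bhkl} used for hat guessing on complete bipartite graphs.

\begin{proof}
Think of the elements of $k$ as players. A \emph{deal} on a finite set $K$ is a sequence $\vec{x}=(x_i)_{i\in k}$ of elements of $2^{K\times S}$. Let $\preceq$ be a partial order on $k$, and write $D(i)=\{\ell:\ell\preceq i\}$. A \emph{$\preceq$-strategy} on $K$ assigns answers $y_0,\ldots,y_{k-1}\in 2^K$ to each deal, in such a way that $y_i$ depends only on $(x_\ell)_{\ell\in D(i)}$. It is \emph{winning} if for every deal some $j\in K$ satisfies
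\begin{equation}\tag{$\ast$}
|\{s\in S:x_i(j,s)=y_i(j)\textrm{ for all }i\in k\}|\geq 2^{-k}|S|.
\end{equation}
We will show that every partial order on $k$ has a winning strategy on some finite set. The lemma is the case where $\preceq$ is equality. We use induction on the number of incomparable pairs.

If there are none, we may assume that $\preceq$ is the usual order. Let $K=\{j\}$ and $Z_0=S$. Player $i$ lets $y_i(j)$ be the least value that $x_i(j,\cdot)$ takes on at least half of $Z_i$, and $Z_{i+1}$ is the part of $Z_i$ where this value is taken. This answer depends only on $x_0,\ldots,x_i$, and $|Z_k|\geq 2^{-k}|S|$.

Now let $a$ and $b$ be incomparable. Let $\preceq_0$ be the least partial order extending $\preceq$ in which $b$ is below $a$, and let $\preceq_1$ be the least one in which $a$ is below $b$. The corresponding sets of predecessors are
$$
D_0(i)=\begin{cases}D(i)\cup D(b)&\textrm{if }a\preceq i,\\ D(i)&\textrm{otherwise,}\end{cases}
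\qquad
D_1(i)=\begin{cases}D(i)\cup D(a)&\textrm{if }b\preceq i,\\ D(i)&\textrm{otherwise.}\end{cases}
$$
By the inductive hypothesis, for each $\varepsilon\in 2$ there is a winning $\preceq_\varepsilon$-strategy $\Sigma_\varepsilon$ on a finite set $K_\varepsilon$. Define the following finite objects, in this order.
\begin{itemize}
\item $N=(2^{K_0\times S})^{D(b)}$ and $n=|N|$.
\item $B=n\times K_1$.
\item $M=(2^{B\times S})^{D(a)}$.
\item $H$ is the set of all functions $h:M\longrightarrow N$.
\item $K$ is the disjoint union of $H\times K_0$ and $B$.
\end{itemize}
For a deal $\vec{x}$ on $K$ and $h\in H$, set
$$
m(\vec{x})=(x_\ell\re B)_{\ell\in D(a)}\in M,\qquad v_h(\vec{x})=\bigl(x_\ell\re(\{h\}\times K_0)\bigr)_{\ell\in D(b)}\in N.
$$
Also set
$$
L(\vec{x})=\{m\in M:h(m)\neq v_h(\vec{x})\textrm{ for every }h\in H\}.
$$
Notice that every player $i\succeq a$ can compute $m(\vec{x})$, and every player $i\succeq b$ can compute $L(\vec{x})$.

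We claim that $|L(\vec{x})|<n$. Otherwise some $h\in H$ maps $L(\vec{x})$ onto $N$. Then $h(m)=v_h(\vec{x})$ for some $m\in L(\vec{x})$, contrary to the definition of $L(\vec{x})$. For each $L\subseteq M$ with $|L|<n$, fix in advance a sequence $(m^L_t)_{t\in n}$ in $M$ that lists all elements of $L$, possibly along with others.

The players will follow $\Sigma_0$ on each copy of $K_0$ and $\Sigma_1$ on each copy of $K_1$, substituting guesses for the inputs that they cannot see.
\begin{itemize}
\item On $\{h\}\times K_0$, player $i$ lacks the restriction of $x_\ell$ for $\ell\in D_0(i)\setminus D(i)$. For such an $\ell$ we have $a\preceq i$ and $\ell\in D(b)$. The player substitutes the $\ell$-th component of $h(m(\vec{x}))$.
\item On $\{t\}\times K_1$, player $i$ lacks the restriction of $x_\ell$ for $\ell\in D_1(i)\setminus D(i)$. For such an $\ell$ we have $b\preceq i$ and $\ell\in D(a)$. The player substitutes the restriction to $\{t\}\times K_1$ of the $\ell$-th component of $m^{L(\vec{x})}_t$.
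\end{itemize}
This defines a $\preceq$-strategy on $K$.

To see that it is winning, fix a deal $\vec{x}$. If $m(\vec{x})\notin L(\vec{x})$, then $h(m(\vec{x}))=v_h(\vec{x})$ for some $h\in H$. All guesses on $\{h\}\times K_0$ are then correct, so the answers there are those of $\Sigma_0$ to the restricted deal. Hence $(\ast)$ holds for some $j\in\{h\}\times K_0$. If $m(\vec{x})\in L(\vec{x})$, then $m(\vec{x})=m^{L(\vec{x})}_t$ for some $t\in n$. All guesses on $\{t\}\times K_1$ are then correct, so $(\ast)$ holds for some $j\in\{t\}\times K_1$.
\end{proof}

\begin{corollary}\label{classes}
There are $2^\cccc$ homeomorphism classes of ultrafilters on $\omega$ each of which contains $\cccc$ pairwise non-isomorphic ultrafilters.
\end{corollary}
\begin{proof}
Every member of the filter $\FF$ from Theorem \ref{notiso} meets all but finitely many of the sets $J_k\times S_k$. So every ultrafilter on the positive integers is the image of an ultrafilter $\UU\supseteq\FF$ under the map sending $J_k\times S_k$ to $k$. Hence there are $2^\cccc$ such $\UU$, and they fall into $2^\cccc$ homeomorphism classes.
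\end{proof}

Both numbers in Corollary \ref{classes} are optimal, since there are $2^\cccc$ ultrafilters on $\omega$ and each class has size $\cccc$.

The construction also bears on liftings. Farah \cite{farah} showed that a homomorphism between quotients by analytic ideals can have a continuous lifting but no lifting of the form $x\mapsto h^{-1}[x]$. We know of no earlier example where the homomorphism is an isomorphism.

\begin{corollary}
There are $F_\sigma$ ideals $\II$ and $\JJ$ on countable sets $I$ and $J$, containing the finite sets, and an isomorphism $\PP(I)/\II\longrightarrow\PP(J)/\JJ$ that is induced by a continuous function, but not by $x\mapsto h^{-1}[x]$ for any $h:J\longrightarrow I$.
\end{corollary}
\begin{proof}
Keep the notation from the proof of Theorem \ref{notiso}. Let $\II$ be the ideal dual to $\FF$, and let $\JJ=\{y\subseteq J:\pi^{-1}[y]\in\II\}$. The map $y\mapsto\pi^{-1}[y]$ induces an embedding of $\PP(J)/\JJ$ into $\PP(I)/\II$. Since $x+\pi^{-1}[f(x)]\in\II$ for every $x$, this embedding is onto and $f$ induces its inverse.

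Suppose that $f(x)+h^{-1}[x]\in\JJ$ for every $x$, and take an ultrafilter $\UU\supseteq\FF$. Since $\pi(\UU)$ is disjoint from $\JJ$, we get $h(\pi(\UU))=\UU$. Then $\UU$ and $\pi(\UU)$ are isomorphic, contradicting Theorem \ref{notiso}.
\end{proof}

\section{$\mathrm{P}$-points}

Recall that an ultrafilter $\VV$ is \emph{selective} if every function on $\omega$ is constant or injective on a member of $\VV$. We will need two known results.
\begin{itemize}
\item If $\VV$ is selective and $\Aa\subseteq[\omega]^\omega$ is analytic, then some $a\in\VV$ satisfies $[a]^\omega\subseteq\Aa$ or $[a]^\omega\cap\Aa=\varnothing$ (Mathias \cite{mathias}).
\item Let $a\subseteq\omega$ be infinite. If a continuous $g:\PP(\omega)\longrightarrow\PP(a)$ induces a Boolean homomorphism $\PP(\omega)/\FIN\longrightarrow\PP(a)/\FIN$, then there is $h:a\longrightarrow\omega$ such that $g(x)+h^{-1}[x]$ is finite for every $x$ (see Chapter 1 in \cite{farah}; the argument goes back to Veli\v{c}kovi\'c \cite{velickovic}).
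\end{itemize}

\begin{theorem}\label{selective}
Let $\VV$ be a selective ultrafilter. Every ultrafilter $\UU$ that is homeomorphic to a closed subset of $\VV$ is isomorphic to $\VV$.
\end{theorem}
\begin{proof}
By Lemma \ref{reduction}, there is a continuous $f$ with $f^{-1}[\VV]=\UU$. Let $\JJ$ be the ideal generated by the finite sets, the set $\omega\setminus f(\omega)$, the sets $f(z)$ for finite $z$, and the sets
$$
f(x+y)+f(x)+f(y)\quad\textrm{and}\quad f(x\cap y)+(f(x)\cap f(y))
$$
for $x,y\subseteq\omega$. Then $\JJ$ is $F_\sigma$. None of the generators is in $\VV$, so $\JJ\cap\VV=\varnothing$. By the first result above, some $a\in\VV$ has no infinite subset in $\JJ$. So the second result applies to $g(x)=f(x)\cap a$. Extend the resulting function $h$ arbitrarily to $\omega$. Then $\UU=h(\VV)$. Since $\UU$ is non-principal, $h$ is injective on a member of $\VV$.
\end{proof}

Selectivity cannot be weakened to being a $\mathrm{P}$-point. The hypothesis of the next theorem follows from $\mathrm{MA(countable)}$.

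\begin{theorem}
Assume that $\dddd=\cccc$. Then there are $\cccc$ pairwise homeomorphic, pairwise non-isomorphic $\mathrm{P}$-points.
\end{theorem}
\begin{proof}
Finite-to-one images of $\mathrm{P}$-points are $\mathrm{P}$-points, so it suffices to extend the filter $\FF$ of Theorem \ref{notiso} to a $\mathrm{P}$-point. We recall the well-known variant of Ketonen's argument \cite{ketonen} that does this for any $F_\sigma$ filter.

Identify $I$ with $\omega$, and write $\FF$ as an increasing union of compact sets $K_n$. List the non-empty countable subsets of $\PP(\omega)$ as $\{\CC_\eta:\eta\in\cccc\}$. At each stage $\eta$ we add one set to $\FF$, keeping all finite intersections infinite. Let $\HH$ consist of the sets added earlier. If some member of $\CC_\eta$ is outside the filter generated by $\FF\cup\HH$, add its complement.

Otherwise, choose $c_0\supseteq c_1\supseteq\cdots$ in that filter such that each member of $\CC_\eta$ contains some $c_n$. Let $b$ be a finite intersection of members of $\HH$. By compactness, there is $g_b\in\omega^\omega$ such that every member of $K_n$ meets $b\cap c_n\cap[n,g_b(n))$, for all $n$. Since $|\HH|<\dddd$, some $g\in\omega^\omega$ exceeds each $g_b$ infinitely often. Add $d=\bigcup_{n\in\omega}(c_n\cap g(n))$. Then $d\subseteq^\ast c_n$ for all $n$, and $d\cap b\cap y$ is infinite for all $b$ as above and all $y\in\FF$.

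Any ultrafilter containing $\FF$ and all the added sets is a $\mathrm{P}$-point.
\end{proof}

\begin{question}
Is there in ZFC an ultrafilter that is isomorphic to every ultrafilter homeomorphic to it?
\end{question}

\begin{thebibliography}{99}

\bibitem{bdo} T. Benhamou, N. Dobrinen, T. \"Ozalp. Tukey-idempotency and strong p-points. arXiv:2511.01050.

\bibitem{blass} A. Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{bhkl} S. Butler, M. T. Hajiaghayi, R. D. Kleinberg, T. Leighton. Hat guessing games. \emph{SIAM J. Discrete Math.} 22 (2008), 592--605.

\bibitem{cz} J. Cancino-Manr\'iquez, J. Zapletal. On the Isbell problem. arXiv:2410.08699.

\bibitem{cn} W. W. Comfort, S. Negrepontis. \emph{The Theory of Ultrafilters.} Springer, 1974.

\bibitem{vanengelen} F. van Engelen. On Borel ideals. \emph{Ann. Pure Appl. Logic} 70 (1994), 177--203.

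\bibitem{farah} I. Farah. Analytic quotients: theory of liftings for quotients over analytic ideals on the integers. \emph{Mem. Amer. Math. Soc.} 148 (2000), no. 702.

\bibitem{haight} J. A. Haight. Difference covers which have small $k$-sums for any $k$. \emph{Mathematika} 20 (1973), 109--118.

\bibitem{hh} R. Hern\'andez-Guti\'errez, M. Hru\v{s}\'ak. Non-meager P-filters are countable dense homogeneous. \emph{Colloq. Math.} 130 (2013), 281--289.

\bibitem{kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory.} Springer, 1995.

\bibitem{ketonen} J. Ketonen. On the existence of P-points in the Stone-\v{C}ech compactification of integers. \emph{Fund. Math.} 92 (1976), 91--94.

\bibitem{kunen} K. Kunen. Ultrafilters and independent sets. \emph{Trans. Amer. Math. Soc.} 172 (1972), 299--306.

\bibitem{kmz} K. Kunen, A. Medini, L. Zdomskyy. Seven characterizations of non-meager P-filters. \emph{Fund. Math.} 231 (2015), 189--208.

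\bibitem{marciszewski} W. Marciszewski. P-filters and hereditary Baire function spaces. \emph{Topology Appl.} 89 (1998), 241--247.

\bibitem{mathias} A. R. D. Mathias. Happy families. \emph{Ann. Math. Logic} 12 (1977), 59--111.

\bibitem{medini} A. Medini. Countable dense homogeneity in powers of zero-dimensional definable spaces. \emph{Canad. Math. Bull.} 58 (2015), 334--349.

\bibitem{mm} A. Medini, D. Milovich. The topology of ultrafilters as subspaces of $2^\omega$. \emph{Topology Appl.} 159 (2012), 1318--1333.

\bibitem{mz} A. Medini, L. Zdomskyy. Every filter is homeomorphic to its square. \emph{Bull. Pol. Acad. Sci. Math.} 64 (2016), 63--67.

\bibitem{miller} A. W. Miller. Ultrafilters with property $(s)$. \emph{Proc. Amer. Math. Soc.} 137 (2009), 3115--3121.

\bibitem{milovich} D. Milovich. Forbidden rectangles in compacta. \emph{Topology Appl.} 159 (2012), 3180--3189.

\bibitem{ruzsa} I. Z. Ruzsa. More differences than multiple sums. Preprint, 2016.

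\bibitem{steel} J. R. Steel. Analytic sets and Borel isomorphisms. \emph{Fund. Math.} 108 (1980), 83--88.

\bibitem{talagrand} M. Talagrand. Compacts de fonctions mesurables et filtres non mesurables. \emph{Studia Math.} 67 (1980), 13--43.

\bibitem{velickovic} B. Veli\v{c}kovi\'c. Definable automorphisms of $\PP(\omega)/\mathrm{fin}$. \emph{Proc. Amer. Math. Soc.} 96 (1986), 130--135.

\bibitem{wimmers} E. L. Wimmers. The Shelah P-point independence theorem. \emph{Israel J. Math.} 43 (1982), 28--48.

\bibitem{yablo} S. Yablo. Paradox without self-reference. \emph{Analysis} 53 (1993), 251--252.

\end{thebibliography}

\end{document}
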